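\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{Dom}

\title[Growth of weak type constants for Laguerre semigroups]
{Sharp growth of weak type $(1,1)$ constants \\ for Laguerre semigroups \\ with classical and exotic parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For type parameters in $(-1,0)$, the classical and the exotic Laguerre semigroups are the even and the odd
parts of one diffusion semigroup on the line, a deformation of the Ornstein--Uhlenbeck semigroup.
We determine the weak type $(1,1)$ norm of the maximal operator of any product of $d$ such semigroups,
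up to an additive term of order $\log d$. The norm is comparable with the number of dyadic
subintervals of $(0,1)$ that meet the spectrum. It follows that the largest possible norm is of exact order $d$,
and of exact order $\log d$ if all factors are the same. Thus uniform weak type estimates for
one-dimensional diffusions do not pass to their tensor products. In infinite dimension we obtain
integrable initial data for which the semigroup diverges almost everywhere.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $0<a<1$ and consider on the whole real line the differential operator
$$
A_a = -\frac14 \bigg( \frac{d^2}{dx^2} + \Big( \frac{1-2a}{x} - 2x \Big) \frac{d}{dx} \bigg).
$$
It is formally symmetric with respect to the probability measure
$$
dm_a(x) = \frac{1}{\Gamma(1-a)}\, |x|^{1-2a} e^{-x^2}\, dx .
$$
For $a=1/2$ this is the Ornstein--Uhlenbeck operator. In general, the substitution $r=x^2$ turns $A_a$,
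on each half-line, into the Laguerre operator of type $\alpha=-a$.

In this range of $\alpha$ the Laguerre operator has two distinguished self-adjoint realizations, see
Hajmirzaahmad \cite{H}. The classical one has the eigenfunctions $L_n^{\alpha}(r)$ and describes
reflection at the origin. The other has the eigenfunctions $r^{-\alpha}L_n^{-\alpha}(r)$ and describes killing.
Nowak, Sj\"ogren and Szarek \cite{NSS} named it exotic. Extend the first system evenly and the second
one oddly in $x$. Together they form an orthogonal basis of $L^2(dm_a)$, which for $a=1/2$ consists of the Hermite
polynomials. We call the corresponding semigroup the \emph{two-sided Laguerre semigroup}.

In each fixed dimension, the maximal operators of the classical semigroups are known to be of weak type $(1,1)$.
Muckenhoupt \cite{Mu} treated the Hermite and Laguerre cases in dimension one, and Sj\"ogren \cite{Sj} and
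Dinger \cite{Di} passed to higher dimensions. The paper \cite{NSS} covers products of classical and exotic factors in the
Laguerre, Bessel and Jacobi settings, and Nowak \cite{No} considers products of factors of different kinds.
The constants in these results are allowed to depend on the dimension $d$. On the other hand, the $L^p$ bounds,
$p>1$, given by Stein's maximal theorem \cite[p.\,73]{St} are independent of it.

Whether the weak type constants stay bounded is a well-known question. For the Ornstein--Uhlenbeck semigroup it
is raised in \cite[Section 7]{Bo}, along with the problem of almost everywhere convergence for $L^1$ data in infinite
dimension. By \cite[Theorem B]{WYZ} it is equivalent to the question of Stein and Str\"omberg \cite{SS} about Euclidean
balls. For the Euclidean heat semigroup, Spector and Stockdale \cite{SpSt} proved the bound $O(\log d)$, and
\cite[Theorem C]{WYZ} improves it to $O(\log\log d)$. Unbounded constants are known for averages over
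cubes \cite{Al}, and pointwise convergence in $L^1$ can fail for the powers of an abstract self-adjoint
contraction \cite{Or}. We are not aware of any published lower bound tending to infinity for
products of one-dimensional diffusions.

The purpose of this paper is to show that the constants do grow for products of two-sided Laguerre
semigroups, and to find the rate. Our main result is Theorem \ref{thm:main}. Given $a\in(0,1)^d$, let
$N(a)$ be the number of dyadic subintervals of $(0,1)$ that contain an eigenvalue of the generator.
Then the weak type $(1,1)$ norm $W(a)$ of the maximal operator satisfies
$$
c\,N(a) - C\log\log(d+2) \le W(a) \le C\big( N(a) + \log(d+1) \big)
$$
with absolute constants $c,C>0$. In particular, the one-dimensional norms are bounded uniformly in $a$, whereas
the supremum of $W(a)$ over $(0,1)^d$ is of exact order $d$. For tensor powers of a single factor the supremum is
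of exact order $\log d$. So a logarithm like that in \cite{SpSt} really occurs within a one-parameter family
containing the Ornstein--Uhlenbeck semigroup. For infinite products we prove that almost everywhere
convergence fails in $L^1$, see Theorem \ref{thm:inf}.

We stress that the additive logarithm is a real limitation of the result. For the Ornstein--Uhlenbeck semigroup itself
$N(a)=1$, and we obtain nothing new about the problem of Stein and Str\"omberg. Nor do we decide whether
the classical or the exotic Laguerre semigroups, taken separately, have bounded constants. Our examples use both
of them at once.

The growth has a simple explanation. Suppose $a$ is small. Mass placed far from the origin reaches the bulk of $m_a$
at a time that can be prescribed within a bounded error, and it then fills one half-line evenly.
It takes a time about $1/a$ to spread to the other half-line. With $d$ widely separated values of $a$, we can
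schedule arrivals in the $2^d$ orthants so that a typical point sees, at one moment, about $d/2$
earlier groups of arrivals, each contributing a fixed amount. This binary schedule resembles the classical examples
showing that the logarithm in the Rademacher--Menshov inequality is needed.

The upper estimate combines several known ideas. Regularity in time is exploited as in \cite{SS}, here through an
inequality of Li--Yau type \cite{LY}. We then use an analytic version of the second moment bound for hitting
probabilities, cf.\ \cite{BPP}. Finally, we count dyadic frequencies in the time variable, which is also how the logarithm
arises in \cite{SpSt}.

Section \ref{sec:setting} describes the setting and contains the statement of the maximal theorem.
The upper and the lower estimate are proved in Sections \ref{sec:upper} and \ref{sec:lower}, respectively.
Section \ref{sec:inf} deals with infinite products.

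\subsection*{Notation}
The Euclidean norm is denoted by $|\cdot|$. Inner products $\langle\cdot,\cdot\rangle$ and norms $\|\cdot\|_p$ refer to the
probability measure under consideration, and all functions are real-valued. We put
$u_+=\max(u,0)$ and $\log^- u = (-\log u)_+$. A dyadic interval is one of the form $[2^k,2^{k+1})$, $k\in\mathbb{Z}$.
The relation $X\lesssim Y$ means that $X\le CY$ with an \emph{absolute} constant $C$; in particular $C$ depends
neither on $d$ nor on $a$. If $X\lesssim Y\lesssim X$, we write $X\simeq Y$.
The facts about Laguerre polynomials and Bessel functions that we use can be found in \cite[Chapters 4 and 5]{Leb}.

\section{The two-sided Laguerre semigroup maximal operator} \label{sec:setting}

\subsection{The setting in dimension one}
For $\beta>-1$, let $\breve{L}_n^{\beta}$ be the Laguerre polynomials normalized in $L^2(\R_+,r^{\beta}e^{-r}dr)$.
The functions
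$$
\Gamma(1-a)^{1/2}\, \breve{L}_n^{-a}(x^2), \qquad
\Gamma(1-a)^{1/2}\sgn(x)\,|x|^{2a}\, \breve{L}_n^{a}(x^2), \qquad n=0,1,2,\ldots,
$$
form orthonormal bases of the even and the odd part of $L^2(dm_a)$, respectively. They are eigenfunctions of $A_a$,
with eigenvalues $n$ and $n+a$. For each of them, both $u$ and $|x|^{1-2a}u'$ are continuous across the origin.
From now on $A_a$ denotes the self-adjoint operator defined by this basis, and $S_t^a=\exp(-tA_a)$.

Put
$$
\Phi_{\beta}(w) = \sum_{k=0}^{\infty} \frac{w^k}{k!\,\Gamma(k+\beta+1)} = w^{-\beta/2} I_{\beta}(2\sqrt{w}),
\qquad H_{\pm}(w) = \Phi_{-a}(w) \pm w^a \Phi_a(w).
$$
We apply the Hille--Hardy formula to the even and the odd eigenfunctions, cf.\ \cite[Sections 2 and 3]{NSS}. It shows
that the kernel of $S_t^a$ with respect to $m_a$ is, for $x,y\neq 0$,
\begin{equation} \label{ker}
S_t^a(x,y) = \Gamma(1-a)\,(1-q)^{a-1} \exp\Big( -\frac{q(x^2+y^2)}{1-q} \Big) H_{\sgn(xy)}(w),
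\end{equation}
where
$$
q=e^{-t}, \qquad w = \frac{q\,x^2y^2}{(1-q)^2}.
$$
In terms of the Macdonald function $K_a$,
\begin{equation} \label{mac}
H_-(w) = \frac{2\sin(\pi a)}{\pi}\, w^{a/2} K_a(2\sqrt{w}).
\end{equation}
Hence the kernel is positive. Since $A_a$ annihilates constants, $\{S_t^a\}$ is a symmetric Markov semigroup.

\subsection{Products and the maximal theorem}
Let $d\ge 1$ and $a=(a_1,\ldots,a_d)\in(0,1)^d$. On $\R^d$ we consider
$$
m=\bigotimes_{i=1}^d m_{a_i}, \qquad A=\sum_{i=1}^d A_{a_i}, \qquad S_t = \exp(-tA),
$$
with $A_{a_i}$ acting in the variable $x_i$. The coordinate hyperplanes are null sets and will be ignored.
The kernel $S_t(x,y)$ is the product of the kernels \eqref{ker}.
For fixed $x$ it is bounded in $y$, locally uniformly in $t>0$. So $S_tf(x)$ is defined and continuous in $t$ for
every $f\in L^1(dm)$, and likewise when $f\,dm$ is replaced by a finite measure. Let
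$$
S_*f = \sup_{t>0}|S_tf|,
$$
and denote by $W(a)$ the smallest constant for which
$$
m\{x\in\R^d : S_*f(x)>\lambda\} \le \frac{W(a)}{\lambda}\,\|f\|_1, \qquad \lambda>0, \quad f\in L^1(dm).
$$
Constant functions show that $W(a)\ge 1$.

The eigenvalues of $A$ are the numbers $n+\sum_{i\in I}a_i$, where $n\ge 0$ is an integer and $I\subset\{1,\ldots,d\}$.
Therefore the quantity mentioned in Section \ref{sec:intro} is
$$
N(a) = \#\Big\{ k\ge 0 : \ 2^{-k-1}\le \sum_{i\in I}a_i < 2^{-k} \ \textrm{ for some } I\subset\{1,\ldots,d\} \Big\}.
$$

\begin{thm} \label{thm:main}
There exist absolute constants $c,C>0$ such that, for all $d\ge1$ and all $a\in(0,1)^d$,
$$
c\,N(a) - C\log\log(d+2) \le W(a) \le C\big( N(a)+\log(d+1) \big).
$$
\end{thm}

\begin{cor} \label{cor:main}
The following relations hold uniformly in $d\ge 1$.
\begin{itemize}
\item[(a)] $W(a)\simeq N(a)$ whenever $N(a)\ge\log(d+1)$.
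\item[(b)] $\sup\{W(a): a\in(0,1)^d\}\simeq d$, and this order is attained for $a_i=2^{-i}$.
\item[(c)] $\sup\{W(a): a_1=\ldots=a_d\}\simeq \log(d+1)$, and this order is attained for $a_i=1/(2d)$.
\end{itemize}
\end{cor}

\begin{proof}
We first check that $N(a)\le 2d$. Assume $a_1\le\ldots\le a_d$, and let $s_j=a_1+\ldots+a_j$ and $s_0=0$.
Every nonempty subset sum lies in one of the intervals $[a_j,s_j]$. The part of $[a_j,s_j]$ not covered by the preceding
intervals is contained in $[M,2M]$, where $M=\max(a_j,s_{j-1})$. It thus meets at most two dyadic intervals.

For large $d$, item (a) is immediate from Theorem \ref{thm:main}. For bounded $d$ its lower estimate follows from
$W(a)\ge1$ and $N(a)\le 2d$. If $a_i=2^{-i}$, then $N(a)=d$, and (b) follows. If all $a_i$ are equal, then
$N(a)\le 2+\log_2 d$. If their common value is $1/(2d)$, then $N(a)\ge\log_2(d+1)$. This gives (c).
\end{proof}

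The two halves of Theorem \ref{thm:main} are independent of each other, and we prove them in the next two sections.

\section{The upper estimate} \label{sec:upper}

\subsection{Three lemmas}
The first lemma says that a large value of $S_tf(x)$ persists for a certain time.

\begin{lem} \label{lem:time}
Let $f\ge0$, $x\in\R^d$, $t>0$ and $\tau=(|x|^2+d+d/t)^{-1}$. Then
$$
S_sf(x) \ge e^{-3} S_tf(x), \qquad t\le s\le t+\tau.
$$
\end{lem}

\begin{proof}
It suffices to show that in dimension one
\begin{equation} \label{LY}
\partial_t \log S_t^a(x,y) \ge -\frac{x^2}{4} - 3 - \frac{3}{t},
\end{equation}
since we can then sum over the coordinates and integrate in time.

We claim that
\begin{equation} \label{Hlog}
\frac{wH_{\pm}'(w)}{H_{\pm}(w)} \le \sqrt{w}+1, \qquad w>0.
\end{equation}
For $H_-$ this follows from \eqref{mac}, because $z^aK_a(z)$ is decreasing. To treat $H_+$, normalize the terms of
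the series $\Phi_{\beta}(w)$ to a probability distribution on the indices $k$. The mean of $k$ is then
$\kappa_{\beta}=w\Phi_{\beta}'(w)/\Phi_{\beta}(w)$, and the mean of $k(k+\beta)$ is $w$. Consequently
$\kappa_{\beta}^2\le w-\beta\kappa_{\beta}$, so that $\kappa_a\le\sqrt{w}$ and $\kappa_{-a}\le\sqrt{w}+1$.
Since $wH_+'/H_+$ is a convex combination of $\kappa_{-a}$ and $a+\kappa_a$, we get \eqref{Hlog}.

We now differentiate \eqref{ker}, writing $H=H_{\sgn(xy)}$, and obtain
\begin{align*}
\partial_t \log S_t^a(x,y)
&= -\frac{(1-a)q}{1-q} + \frac{q(x^2+y^2)}{(1-q)^2} - \frac{1+q}{1-q}\,\frac{wH'(w)}{H(w)} \\
&\ge -\frac{3}{1-q} + \frac{q(x^2+y^2)-(1+q)\sqrt{q}\,|xy|}{(1-q)^2}.
\end{align*}
The minimum in $y$ of the last numerator is $-(1-q)^2x^2/4$. As $1/(1-q)\le 1+1/t$, \eqref{LY} follows.
\end{proof}

The second lemma is an inequality of Hardy type.

\begin{lem} \label{lem:hardy}
For $g\in\dom A$,
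$$
\int |x|^2 g(x)^2\,dm(x) \le 4\langle Ag,g\rangle + 2d\,\|g\|_2^2 .
$$
\end{lem}

\begin{proof}
By the three-term recurrence, multiplication by $r$ is tridiagonal in the basis $\breve{L}_n^{\beta}$, with diagonal
entries $2n+\beta+1$. For finite sums $h=\sum h_n\breve{L}_n^{\beta}$ and $h^*=\sum(-1)^nh_n\breve{L}_n^{\beta}$
we thus have
$$
\int_0^{\infty} r\,\big(h(r)^2+h^*(r)^2\big)\, r^{\beta}e^{-r}\,dr = \sum_n (4n+2\beta+2)\,h_n^2 .
$$
Drop the term with $h^*$, and take $\beta=-a$ for even functions and $\beta=a$ for odd functions.
In both cases $4n+2\beta+2\le 4\Lambda+2$, where $\Lambda$ is the corresponding eigenvalue of $A_a$.
Multiplication by $x^2$ preserves parity, so the lemma follows for $d=1$ and finite combinations of eigenfunctions.
To finish, sum over the coordinates and use Fatou's lemma.
\end{proof}

The third lemma uses only that $\{S_t\}$ is a symmetric Markov semigroup.

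\begin{lem} \label{lem:cap}
Let $\varphi_t(x)\ge0$ be a bounded measurable function on $\R^d\times(0,\infty)$ that vanishes for large $t$, and put
$$
M=\int_0^{\infty}\|\varphi_t\|_1\,dt, \qquad
Q=\int_0^{\infty}\!\!\int_0^{\infty} \big\langle \varphi_t, S_{|t-s|}\varphi_s\big\rangle\,ds\,dt .
$$
If $0\le f\in L^1(dm)$ and $S_tf(x)\ge\lambda$ whenever $\varphi_t(x)>0$, then $\lambda M^2\le 2Q\,\|f\|_1$.
\end{lem}

\begin{proof}
We may assume $M>0$. Let $\kappa=Q/M$ and $U_t=\int_t^{\infty}S_{s-t}\varphi_s\,ds$. Then
$\int_0^\infty\langle\varphi_t,U_t\rangle\,dt=Q/2$. By Chebyshev's inequality, the function
$\psi_t=\varphi_t\,\chi_{\{U_t\le\kappa\}}$ has total integral at least $M/2$. We claim that
$$
V_t := \int_t^{\infty}S_{s-t}\psi_s\,ds \le \kappa, \qquad t\ge0 .
$$

By the spectral theorem, $t\mapsto V_t$ is absolutely continuous with values in $L^2(dm)$. Moreover, $V_t\in\dom A$ and
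$\partial_tV_t=AV_t-\psi_t$ for almost every $t$. With $g_t=(V_t-\kappa)_+$ we get
$$
\frac{d}{dt}\|g_t\|_2^2 = 2\langle AV_t,g_t\rangle - 2\langle\psi_t,g_t\rangle .
$$
The last term vanishes, since $V_t\le U_t\le\kappa$ where $\psi_t>0$. The first term is non-negative, because for $h>0$
$$
\langle V_t-S_hV_t,g_t\rangle = \big\langle (V_t-\kappa)-S_h(V_t-\kappa),g_t\big\rangle
\ge \|g_t\|_2^2-\langle S_hg_t,g_t\rangle \ge 0 .
$$
Thus $\|g_t\|_2$ is non-decreasing. It is zero for large $t$, hence for all $t$, as claimed.

Finally,
$$
\frac{\lambda M}{2} \le \int_0^{\infty}\langle S_tf,\psi_t\rangle\,dt = \langle f,V_0\rangle \le \kappa\,\|f\|_1,
$$
which is the assertion.
\end{proof}

\subsection{Proof of the upper estimate in Theorem \ref{thm:main}}
Since the kernel is positive, we may take $f\ge0$. Fix $\lambda>0$. It is enough to estimate the measure of a
bounded set $E$ on which $S_{t(x)}f(x)>\lambda$, where $t(x)>0$ is a measurable function with finitely many values.
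Indeed, $\{S_*f>\lambda\}$ is an increasing union of such sets. Define
$$
\tau(x)=\Big(|x|^2+d+\frac{d}{t(x)}\Big)^{-1}, \qquad
\varphi_s(x)=\frac{\chi_E(x)}{\tau(x)}\,\chi_{[t(x),\,t(x)+\tau(x)]}(s).
$$
In view of Lemma \ref{lem:time}, we can apply Lemma \ref{lem:cap} with $M=m(E)$ and with $e^{-3}\lambda$ in place of
$\lambda$. Our task is thereby reduced to showing that
\begin{equation} \label{goal}
Q \lesssim \big(N(a)+\log(d+1)\big)\,m(E).
\end{equation}

For $\Lambda\ge0$ and $s,t>0$ one has
$$
e^{-\Lambda|t-s|} = e^{-\Lambda(t+s)}
+ \frac{4}{\pi}\int_0^{\infty}\frac{\Lambda}{\Lambda^2+\xi^2}\,\sin(\xi t)\sin(\xi s)\,d\xi .
$$
Expanding in eigenfunctions of $A$, we deduce that
\begin{equation} \label{Qsplit}
Q = \bigg\|\int_0^{\infty}S_t\varphi_t\,dt\bigg\|_2^2
+ \frac{4}{\pi}\int_0^{\infty}\langle R_{\xi}F_{\xi},F_{\xi}\rangle\,d\xi ,
\end{equation}
where
$$
R_{\xi}=A\,(A^2+\xi^2)^{-1}, \qquad F_{\xi}(x)=\int_0^{\infty}\sin(\xi s)\,\varphi_s(x)\,ds .
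$$
Stein's maximal theorem \cite[p.\,73]{St} gives $\|S_*g\|_2\lesssim\|g\|_2$, the constant being the same for
all symmetric Markov semigroups. Hence
$$
\bigg|\Big\langle \int_0^{\infty}S_t\varphi_t\,dt,\, g\Big\rangle\bigg| \le \int_E S_*g\,dm \lesssim m(E)^{1/2}\|g\|_2,
$$
and the first term in \eqref{Qsplit} is $\lesssim m(E)$.

To deal with the second term, observe that $\tau(x)\le t(x)$, and so
\begin{equation} \label{Fest}
|F_{\xi}(x)| \le \chi_E(x)\,\min\Big( 2\xi t(x),\ 1,\ \frac{2}{\xi\tau(x)} \Big).
\end{equation}
Let $B(x)=|x|^2+d$ and split $E$ into
$$
E_1=\{x\in E: d/t(x)\ge B(x)\}, \qquad E_2=E\setminus E_1 .
$$
Since $R_{\xi}\ge0$, we can consider $\chi_{E_1}F_{\xi}$ and $\chi_{E_2}F_{\xi}$ separately, at the cost of a factor $2$.

\smallskip
\noindent\textbf{Case 1:} $F=\chi_{E_1}F_{\xi}$.
On $E_1$ we have $\tau(x)\ge t(x)/(2d)$. Using $R_{\xi}\le 1/(2\xi)$, \eqref{Fest} and the substitution $u=\xi t(x)$,
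we get
$$
\int_0^{\infty}\langle R_{\xi}F,F\rangle\,d\xi
\le m(E)\int_0^{\infty}\min\Big(2u,1,\frac{4d}{u}\Big)^2\,\frac{du}{u} \lesssim \log(d+1)\,m(E).
$$

\smallskip
\noindent\textbf{Case 2:} $F=\chi_{E_2}F_{\xi}$ and $\xi\ge d$.
On $E_2$ we have $\tau(x)\ge 1/(2B(x))$. Put $g=(A+\xi)^{-1}F$. By Lemma \ref{lem:hardy},
$$
\int (B+\xi)\,g^2\,dm \le 4\langle (A+\xi)g,g\rangle = 4\langle F,g\rangle .
$$
The Cauchy--Schwarz inequality then yields $\langle F,g\rangle\le 4\int F^2(B+\xi)^{-1}dm$.
Since $R_{\xi}\le 2(A+\xi)^{-1}$, it follows from \eqref{Fest} that
$$
\int_d^{\infty}\langle R_{\xi}F,F\rangle\,d\xi
\le 8\int_{E}\int_0^{\infty}\min\Big(1,\frac{4B(x)}{\xi}\Big)^2\frac{d\xi}{B(x)+\xi}\,dm(x) \lesssim m(E).
$$

\smallskip
\noindent\textbf{Case 3:} $F=\chi_{E_2}F_{\xi}$ and $\xi<d$.
Here we only use that $\|F\|_2^2\le m(E)$. Let $\mathcal{K}$ be the set of those integers $k$ for which $2^k\le d$ and
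$[2^k,2^{k+1})$ meets the spectrum of $A$. It has at most $N(a)+1+\log_2d$ elements. Any positive eigenvalue outside
these intervals exceeds $d$, so the norm of $R_{\xi}$ on $L^2(dm)$ satisfies
$$
\|R_{\xi}\| \le \frac1d + \sum_{k\in\mathcal{K}}\frac{2^{k+1}}{4^k+\xi^2}.
$$
Each term of the sum has integral $\pi$ over $(0,\infty)$. Therefore
$$
\int_0^d\langle R_{\xi}F,F\rangle\,d\xi \le \big(1+\pi\,\#\mathcal{K}\big)\,m(E)
\lesssim \big(N(a)+\log(d+1)\big)\,m(E).
$$

\smallskip
The three cases together give \eqref{goal}, and the upper estimate is established. \qed

\section{The lower estimate} \label{sec:lower}

Throughout this section we let
$$
L=24+2\log(8d).
$$
The lower estimate will be derived from the following result.

\begin{prop} \label{prop:ex}
Let $I_1,\ldots,I_J$ be pairwise disjoint nonempty subsets of $\{1,\ldots,d\}$, and put $b_k=\sum_{i\in I_k}a_i$. Assume that
\begin{equation} \label{lac}
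b_{k+1}\ge 32\,b_k \quad \textrm{for } 1\le k<J, \qquad b_J\le\frac{1}{4L}.
\end{equation}
Then for any $T_0\ge0$ there exist a finite set $\mathcal{T}\subset(T_0,\infty)$ and a function $f\ge0$ with $\|f\|_1=1$ such that
$$
m\Big\{x : \max_{t\in\mathcal{T}}S_tf(x)\ge\frac{J}{16}\Big\} \ge \frac38 .
$$
\end{prop}

\subsection{The kernel with a distant pole}
In dimension one, \eqref{ker} can be written as
\begin{equation} \label{Ptheta}
S_t^a(x,y)=P\,\big(1+\sgn(xy)\,\theta\big), \qquad \theta=\frac{w^a\Phi_a(w)}{\Phi_{-a}(w)}.
\end{equation}
Here $P$ and $\theta$ depend on $x$ and $y$ only through $|x|$ and $|y|$, and $0<\theta<1$ by \eqref{mac}.
Up to normalization $P$ is the classical Laguerre kernel, and $\theta$ is the ratio of the exotic kernel to the classical one.

\begin{lem} \label{lem:pole}
Let $0<a\le1/2$, $T\ge0$ and $u\ge1$. If $y^2=e^T$ and $t=T+u$, then
\begin{gather*}
P\ge\exp\big(-2e^{-u}(x^2+1)\big), \\
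(e^{-u}x^2)^a\exp(-8e^{-u}x^2) \le \theta \le (e^{6-u}x^2)^a .
\end{gather*}
\end{lem}

\begin{proof}
We have $q\le e^{-u}<1/2$ and $qy^2=e^{-u}$, and thus $e^{-u}x^2\le w\le 4e^{-u}x^2$.
The bound for $P$ follows, since $\Gamma(1-a)\Phi_{-a}(w)\ge1$ and $(1-q)^{a-1}\ge1$.

Next, $\Phi_a(w)\ge1/\Gamma(1+a)\ge1$. Further, $\Gamma(k+1-a)\ge2^{-k}$ for $k\ge0$, which implies $\Phi_{-a}(w)\le e^{2w}$.
Hence $\theta\ge w^ae^{-2w}$. Finally, $\Gamma'/\Gamma>-2$ on $[1/2,\infty)$, so that
$\Gamma(k+1-a)\le e^{4a}\Gamma(k+1+a)$. Comparing the two series term by term, we obtain $\theta\le(e^4w)^a$.
It remains to insert the bounds for $w$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ex}}
The function $f$ will depend only on the coordinates in $I_1\cup\ldots\cup I_J$. We therefore discard the other
coordinates, keeping the values of $d$ and $L$. At most $d$ coordinates remain, and by \eqref{lac} they satisfy
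$\sum_ia_i\le2b_J<1/32$.

\smallskip
\noindent\textbf{Step 1:} \emph{the initial data.}
Define
$$
\delta_k=\frac{4}{b_k}, \qquad \varepsilon_k(x)=\prod_{i\in I_k}\sgn x_i, \qquad k=1,\ldots,J.
$$
Then $\delta_{k+1}\le\delta_k/32$ and $L\le\delta_J/16$. For $s\in\{0,1\}^J$ let
$$
T(s)=T_0+\sum_{k=1}^Js_k\delta_k .
$$
Let $\nu_s$ be the uniform probability measure on the finite set of points $y$ such that $y_i^2=e^{T(s)}$ for all $i$ and
$\varepsilon_k(y)=(-1)^{s_k}$ for all $k$. We put
$$
\nu=2^{-J}\sum_{s\in\{0,1\}^J}\nu_s, \qquad f=S_1\nu, \qquad \mathcal{T}=\big\{T(s)+L-1 : s\in\{0,1\}^J\big\}.
$$
Clearly $f\ge0$, $\|f\|_1=1$ and $S_{t-1}f=S_t\nu$ for $t>1$.

Multiply out the factors \eqref{Ptheta} with $i\in I_k$, and average over the signs of the $y_i$ with $\varepsilon_k(y)$ fixed.
Only the constant term and the product of all the $\theta_i$ survive. Thus
\begin{equation} \label{prod}
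S_t\nu_s(x)=\Big(\prod_iP_i\Big)\prod_{k=1}^J\Big(1+(-1)^{s_k}\varepsilon_k(x)\,\Theta_k\Big),
\qquad \Theta_k=\prod_{i\in I_k}\theta_i,
\end{equation}
where $P_i$ and $\theta_i$ are the quantities from \eqref{Ptheta} corresponding to $a_i$, $x_i$, $t$ and $y_i^2=e^{T(s)}$.

\smallskip
\noindent\textbf{Step 2:} \emph{typical points.}
Consider the set
$$
G=\Big\{x : |x|^2\le8d, \ \ \sum_ia_i\log^-(x_i^2)\le1\Big\}.
$$
We have $\int x_i^2\,dm\le1$ and $\int\log^-(x_i^2)\,dm\le\int_0^1r^{-1/2}\log(1/r)\,dr=4$.
By Chebyshev's inequality each of the two conditions fails on a set of measure at most $1/8$. So $m(G)\ge3/4$.

Let $x\in G$ and $u=t-T(s)\ge L$. Then $64de^{-u}\le e^{-24}$ and $6+\log(x_i^2)\le u/2$ for all $i$.
Lemma \ref{lem:pole} shows that the factors in \eqref{prod} satisfy
\begin{equation} \label{three}
\prod_iP_i\ge0.99, \qquad \Theta_k\le e^{-b_ku/2}, \qquad
\prod_{k<j}\Theta_k\ge\exp\Big(-u\sum_{k<j}b_k-1.01\Big)
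\end{equation}
for all $j,k\in\{1,\ldots,J\}$.

\smallskip
\noindent\textbf{Step 3:} \emph{the contribution of one scale.}
Fix $x\in G$. Let $s\in\{0,1\}^J$ be determined by $\varepsilon_k(x)=(-1)^{s_k}$, and put $t=T(s)+L$.
For each $j$ with $s_j=1$ consider
$$
Z_j=\big\{s'\in\{0,1\}^J : s'_k=s_k \textrm{ for } k<j, \ \ s'_j=0\big\}.
$$
These sets are pairwise disjoint, and $Z_j$ has $2^{J-j}$ elements.

Take $s'\in Z_j$. The number
$$
u=t-T(s')=L+\delta_j+\sum_{k>j}(s_k-s'_k)\,\delta_k
$$
satisfies $L+\delta_j/2\le u\le2\delta_j$. We apply \eqref{prod} and \eqref{three} with $s'$ in place of $s$.
For $k<j$ the sign in front of $\Theta_k$ is positive, and $u\sum_{k<j}b_k\le 2\delta_jb_j/31=8/31$. Hence
$\prod_{k<j}\Theta_k\ge1/4$, and
$$
\prod_{k<j}(1+\Theta_k) \ge 2^{j-1}\prod_{k<j}\Theta_k^{1/2} \ge 2^{j-2}.
$$
For $k\ge j$ we have $b_ku/2\ge b_k/b_j\ge32^{k-j}$. Whatever the signs, the product of the remaining factors is then at least
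$$
\prod_{k\ge j}(1-\Theta_k) \ge \prod_{l=0}^{\infty}\big(1-e^{-32^l}\big) \ge 0.6 .
$$
Altogether $S_t\nu_{s'}(x)\ge2^{j-3}$, and consequently
$$
2^{-J}\sum_{s'\in Z_j}S_t\nu_{s'}(x) \ge \frac18 .
$$

\smallskip
\noindent\textbf{Step 4:} \emph{summation over the scales.}
All terms in $S_t\nu$ are non-negative, so Step 3 implies
$$
\max_{t\in\mathcal{T}}S_tf(x) \ge \frac18\,\#\{j : \varepsilon_j(x)=-1\}, \qquad x\in G .
$$
Under $m$ the signs $\varepsilon_1,\ldots,\varepsilon_J$ are independent and uniformly distributed. They are also independent of $G$,
which is defined in terms of the $|x_i|$ only. Thus at least $J/2$ of them equal $-1$ on a subset of $G$ of measure
at least $m(G)/2\ge3/8$. The proposition follows. \qed

\subsection{Proof of the lower estimate in Theorem \ref{thm:main}}
Among the $N(a)$ dyadic subintervals of $(0,1)$ containing a subset sum, at most $3+\log_2L$ are not contained
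in $(0,1/(4L)]$. If no others exist, there is nothing to prove. Otherwise we select every eighth of the others.
This produces sets $I'_1,\ldots,I'_J$ whose sums $\beta_k=\sum_{i\in I'_k}a_i$ satisfy
$$
\beta_{k+1}\ge2^7\beta_k, \qquad \beta_J\le\frac{1}{4L}, \qquad J\ge\frac{N(a)-3-\log_2L}{8}.
$$
The sets $I_k=I'_k\setminus(I'_1\cup\ldots\cup I'_{k-1})$ are pairwise disjoint. Their sums $b_k$ lie in $[\beta_k/2,\beta_k]$,
since $\beta_1+\ldots+\beta_{k-1}\le\beta_k/127$. Hence \eqref{lac} holds, and Proposition \ref{prop:ex} gives
$$
W(a)\ge\frac{3J}{128}\ge\frac{3}{1024}\big(N(a)-3-\log_2L\big).
$$
As $3+\log_2L\lesssim\log\log(d+2)$, this completes the proof of Theorem \ref{thm:main}. \qed

\section{Divergence in infinite dimension} \label{sec:inf}

Let $(a_i)_{i\ge1}$ be a sequence in $(0,1)$, and equip $\R^{\N}$ with the probability measure $m=\bigotimes_im_{a_i}$.
Given speeds $\omega_i>0$, we now denote by $\{S_t\}$ the semigroup with transition probabilities
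$$
\bigotimes_{i\ge1}S^{a_i}_{\omega_it}(x_i,y_i)\,dm_{a_i}(y_i).
$$
This is a symmetric Markov semigroup, with generator $-\sum_i\omega_iA_{a_i}$. The generator has compact resolvent if
$\omega_ia_i\to\infty$. For $f\in L^p(dm)$ with $p>1$, Stein's theorem gives almost everywhere convergence of $S_tf$, both as $t\to0$ and as
$t\to\infty$. This fails for $p=1$.

\begin{thm} \label{thm:inf}
Assume that $\inf_ia_i=0$.
\begin{itemize}
\item[(a)] If $\omega_i=1$ for all $i$, then there exists $0\le f\in L^1(dm)$ such that
$$
\limsup_{t\to\infty}S_tf(x)=\infty \qquad \textrm{for almost every } x .
$$
\item[(b)] There exist speeds with $\omega_ia_i\to\infty$ and $0\le f\in L^1(dm)$ such that
$$
\limsup_{t\to0^+}S_tf(x)=\infty \qquad \textrm{for almost every } x .
$$
\end{itemize}
In both cases the divergence takes place along a countable set of times that does not depend on $x$.
\end{thm}

\begin{proof}
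By assumption, we can choose inductively pairwise disjoint sets of indices $D_n$, $n\ge1$, with the following property.
The set $D_n$ has $n^3$ elements, and the numbers $a_i$, $i\in D_n$, arranged increasingly, satisfy \eqref{lac} with $d=J=n^3$.
Apply Proposition \ref{prop:ex} in the variables indexed by $D_n$, with one-point sets $I_k$ and with $T_0=n$.
We get functions $f_n\ge0$ of these variables with $\|f_n\|_1=1$, and finite sets $\mathcal{T}_n\subset(n,\infty)$. Let
$$
f=\sum_{n\ge1}n^{-2}f_n\in L^1(dm).
$$

Suppose first that all speeds equal $1$. The events
$$
\Omega_n=\Big\{x:\max_{t\in\mathcal{T}_n}S_tf_n(x)\ge\frac{n^3}{16}\Big\}
$$
depend on disjoint groups of variables, so they are independent. Each has measure at least $3/8$. By the Borel--Cantelli lemma,
almost every $x$ belongs to infinitely many $\Omega_n$. On $\Omega_n$ we have $\max_{t\in\mathcal{T}_n}S_tf\ge n/16$, and (a) follows.

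To prove (b), give all coordinates in $D_n$ a common speed $\omega^{(n)}$. We take it so large that
$\omega^{(n)}\ge n\max\mathcal{T}_n$ and $\omega^{(n)}a_i\ge i$ for $i\in D_n$. For the indices outside all $D_n$ we put $\omega_i=i/a_i$.
The preceding argument then applies with $\mathcal{T}_n$ replaced by the set $\mathcal{T}_n/\omega^{(n)}$, which is contained in $(0,1/n]$.
\end{proof}

\end{document}
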